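\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{convention}[thm]{Convention}
\newtheorem*{question*}{Questions}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sD}{\mathcal D}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sL}{\mathcal L}
\newcommand{\sP}{\mathcal P}
\newcommand{\sS}{\mathcal S}
\newcommand{\e}{\epsilon}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Level structures on surfaces of general type]{On cohomologically trivial automorphisms: no level structure rigidifies surfaces of general type}
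\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no level structure gives a fine moduli space for minimal surfaces of general type. In particular, their moduli stack has no finite \'etale cover by an algebraic space.

The obstruction is an explicit involution of a simply connected surface with $K^2=p_g=1$. It acts trivially on every finite set and every local system attached to the surface functorially in families, and it lies in every finite index subgroup of the mapping class group. The proof establishes a congruence subgroup property for a group generated by Picard--Lefschetz twists.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moduli spaces of curves, abelian varieties and K3 surfaces become fine once one chooses a basis of the cohomology modulo $n\geq 3$. The same device works whenever automorphisms act faithfully on integral cohomology, and Popp \cite{Pop77} proposed it as a general method for constructing fine moduli spaces. This is one of the origins of the study of the group $\Aut_\ZZ(S)$ of {\bf cohomologically trivial} automorphisms of a surface $S$, see \cite{Pet79}.

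It is now known that $\Aut_\ZZ(S)$ can be nontrivial for Enriques surfaces \cite{MN84}, for properly elliptic surfaces (Catanese--Liu--Sch\"utt \cite{CLS24}), and for surfaces of general type \cite{Cai07,CF26}. These examples rule out the classical level structure, but many others remain. One may use the cohomology of finite unramified covers of $S$, or any finite quotient of the mapping class group.

The basic problem is therefore whether {\em some} level structure kills all automorphisms. Viehweg and Zuo \cite{VZ03} point out that no natural candidate is known for varieties of general type beyond curves. Javanpeykar and Loughran \cite{JL17} solve the problem affirmatively for smooth hypersurfaces. We show that the answer is negative for minimal surfaces of general type.

\begin{defn}\label{def:level}
A {\bf family} is a smooth, locally projective morphism $\sS\to B$ of complex manifolds whose fibres are minimal surfaces of general type. A {\bf level structure} $\sL$ attaches to each family a finite unramified covering $\sL(\sS)\to B$, functorially with respect to cartesian squares.
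\end{defn}

Thus $\Aut(S)$ acts on the finite set $\sL(S)$, and a fine moduli space requires this action to be free. In what follows, it suffices that $\sL$ be defined on one deformation class.

\subsection{Main results}

Let $x,y,u,z,w$ be the coordinates of $\PP=\PP(1,2,2,3,3)$. Let $S$ be the minimal resolution of
\begin{equation}\label{eq:X}
X\colon\quad z^2+y^3+x^4u=0,\qquad w^2+u^3+x^4y=0,
\end{equation}
and let $\iota\neq \mathrm{id}$ be the involution of $S$ given by $x\mapsto -x$.

\begin{thm}[Level structures]\label{thm:main}
The surface $S$ is minimal of general type and simply connected, with $K^2=p_g=1$. The involution $\iota$ acts trivially on $\sL(S)$ for every level structure $\sL$.
\end{thm}

\begin{cor}\label{cor:stack}
The moduli stack of minimal surfaces of general type with $K^2=p_g=1$ has no finite \'etale cover by an algebraic space. In every dimension $n\geq2$, there is a smooth minimal variety of general type with an involution which acts trivially on every level structure.
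\end{cor}

The involution also escapes all linear invariants, and all finite quotients of the mapping class group.

\begin{thm}[Mapping classes and local systems]\label{thm:mcg}
(i) The class of $\iota$ lies in every finite index subgroup of $\pi_0\Diff(S)$.

(ii) Theorem \ref{thm:main} remains true if finite coverings are replaced, in Definition \ref{def:level}, by local systems of finite dimensional vector spaces.
\end{thm}

By (i), every finite index subgroup of the mapping class group contains the class of a nontrivial holomorphic automorphism. So either $\iota$ is isotopic to the identity, and $S$ is not rigidified (cf.\ \cite{CL21}), or $\pi_0\Diff(S)$ is not virtually torsion free.

We do not decide this alternative. Moreover, our argument makes essential use of surfaces with $(-2)$-curves, and it does not cover structures which depend on the choice of a polarization. This leaves the following open.

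\begin{question*}
(i) Is $\iota$ smoothly isotopic to the identity?

(ii) Does the open substack of surfaces with ample canonical bundle always have a finite \'etale cover by a scheme?
\end{question*}

\subsection{Main ideas and tools}

We realize $\iota$ as the monodromy along a loop $\ell$ in the complement of a discriminant. By simultaneous resolution, a level structure sees only the quotient $\pi$ of the fundamental group by the squares of the meridians. We have to show that $\ell$ dies in every finite quotient of $\pi$.

For the singularity $E_{12}$, the corresponding group is a central extension of an arithmetic group of type $O(2,10)$. Its finite quotients are governed by the congruence subgroup property and by Deligne's theorem \cite{Del78} on extensions which are not residually finite. Results of this kind were applied to fundamental groups by Toledo \cite{Tol93}, and to mapping class groups in high dimensions by Krannich and Randal-Williams \cite{KRW20}.

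We pass from $E_{12}$ to $\pi$ by adding one vanishing cycle at a time. The lattices involved have only two hyperbolic planes over $\ZZ$, but at least six over $\widehat\ZZ$. This leaves room for a general position argument of the kind used in homological stability \cite{vdK80}, which shows that no new finite quotients appear. In the end, $\ell$ is measured by two invariants: its action on cohomology, which is trivial, and the parity of the winding number of the periods, which is even.

\subsection{Organization of the paper}

Section \ref{s:prel} collects the results that we quote. Section \ref{s:stab} contains the general position argument. Section \ref{s:constr} constructs $\pi$ and $\ell$, and Section \ref{s:van} finds generators and relations for $\pi$. Section \ref{s:fin} shows that $\ell$ dies in all finite quotients, and Section \ref{s:level} deduces the main results.

\begin{convention}
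We work over $\CC$. A root is a vector $e$ with $e^2=-2$, and $s_e$ is its reflection. Sublattices may be degenerate, and their direct sums need not be orthogonal. A hat denotes profinite completion. Inside a profinite group, ``generated'' means topologically generated.
\end{convention}

\section{Notation and preliminaries}\label{s:prel}

\subsection{Orthogonal groups}

Let $U$ be the hyperbolic plane, and put
\[
E_{10}=U\perp E_8,\qquad L=U^2\perp E_8,\qquad T=U^2\perp E_8^2 .
\]
Recall that $\widehat E_8\cong\widehat U^4$. We normalize the spinor norm to be trivial on reflections in roots, and write $O^+$ for its kernel. The group $O^+(E_{10})$ is the Weyl group of the tree $T_{2,3,7}$.

Let $M$ be a primitive sublattice of an even unimodular lattice $\Omega$, or a direct summand of $\widehat\Omega$. We put
\[
\Gamma(M)=\{g\in O(\widehat\Omega)\mid g|_{M^\perp}=\mathrm{id},\ \det g=\pm1,\ g\text{ has trivial spinor norm}\}.
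\]
We shall use Witt's theorem over $\ZZ_p$: an isometry between direct summands of $\Omega\otimes\ZZ_p$ extends to $\Omega\otimes \ZZ_p$ \cite[\S4]{Kne02}. Every determinant and spinor norm occurring in $O(\Omega\otimes\ZZ_p)$ occurs already in $O(U\otimes\ZZ_p)$. An even $\ZZ_p$-lattice whose bilinear form has rank at least $4$ modulo $p$ contains $U\otimes\ZZ_p$.

For $V=L$ or $T$, let $\sD(V)$ be one of the two components of
\[
\{\eta\in V\otimes\CC\mid \eta^2=0,\ \eta\cdot\bar\eta>0\}.
\]
Its stabilizer is $O^+(V)$, and $\pi_1(\sD(V))\cong\ZZ$ is generated by the loop $\zeta\colon\theta\mapsto e^{i\theta}\eta$. The lifts of the elements of $O^+(V)$ to the universal cover form a central extension
\[
1\to\langle\zeta\rangle\to\tO(V)\to O^+(V)\to1 .
\]
We denote the profinite completion of $\tO(V)$ by $\sG(V)$.

\begin{fact}\label{fact:csp}
(a) For $V=E_{10},L,T$, the group $O^+(V)$ is dense in $\Gamma(V)$.

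(b) For $V=L,T$, the profinite completion of $SO^+(V)$ is $\Spin(\widehat V)/\{\pm1\}$.

(c) For $V=L,T$, the element $\zeta$ has order exactly $2$ in $\sG(V)$.
\end{fact}

Part (a) is strong approximation, and (b) is the congruence subgroup property \cite{Kne79,PR96}. In (c), the relation $\zeta^2=1$ is Deligne's theorem \cite{Del78}, applied to $\mathrm{Sp}_4=\Spin(U^2\perp A_1)$. One has $\zeta\neq1$ because the connected double cover of $\Spin(V\otimes\mathbb R)$ is the real component of the adelic metaplectic cover, and hence splits over a congruence subgroup \cite{PR96,BD01}.

\begin{lem}\label{lem:C}
Let $C_0$ be the kernel of $\sG(L)\to\Gamma(L)$.
\begin{enumerate}
\item For any embedding $L\subset T$, the map $\sG(L)\to\sG(T)$ is injective on $C_0$.
\item Let $E=\widehat U^2\perp\widehat U^3\subset\widehat U^2\perp\widehat E_8=\widehat L$. A closed subgroup $H\subset\sG(L)$ whose image contains $\Gamma(E)$ contains $C_0$.
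\end{enumerate}
\end{lem}

\begin{proof}
By Fact \ref{fact:csp}, $C_0/\langle\zeta\rangle$ is the central subgroup $(\prod_p\mu_2)/\{\pm1\}$ of $\Spin(\widehat L)/\{\pm1\}$, and (1) follows.

The group $\Spin(E)$ is topologically perfect and contains $\prod_p\mu_2$. Taking commutators, we see that the image of $H$ modulo $\zeta$ contains $\Spin(E)/\{\pm1\}$. It remains to show that $\zeta\in H$. The isometry which is $-1$ on $U^2$ and $1$ on $E_8$ comes from $\Spin(U^2)$. It acts by $\eta\mapsto-\eta$ on $U^2\otimes\CC$, so it has a lift $t\in\tO(L)$ with $t^2=\zeta$. One of $t$ and $t\zeta$ lies in $H$, and both have square $\zeta$.
\end{proof}

\subsection{Singularities}

The surface singularity $E_{12}$ is the cyclic triple cover branched along the curve singularity $A_6$. Its Milnor lattice is $L=A^1\oplus\dots\oplus A^6$, where $A^j\cong A_2$ lies over the $j$-th member of the standard chain of vanishing cycles of the curve.

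\begin{fact}\label{fact:E12}
Let $H$ be a group generated by subgroups $W_1,\dots,W_6$. Suppose that a homomorphism $H\to O(L)$ maps each $\langle W_i,W_j\rangle$ isomorphically onto the Weyl group of $A^i+A^j$. Then there is a surjection $\tO(L)\to H$ over $O(L)$.
\end{fact}

Indeed, L\"onne \cite{Lon07} presents the fundamental group of the discriminant complement of $E_{12}$ by twelve meridians, two for each $A^j$. His relations (commutation, braid and triangle relations) each involve at most two values of $j$. So this group maps onto $H$, sending meridians to involutions. Now restrict to the deformations of negative weight, whose discriminant complement carries the same twelve generators. The period map identifies the locus of fibres with at most rational double points with $\sD(L)/O^+(L)$ \cite{Bri81,Loo84}. Hence, modulo squares of meridians, the fundamental group of this complement is $\tO(L)$.

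For a simple plane curve singularity, we label each vanishing path by the corresponding root of the ADE lattice. We call two vanishing paths {\bf disjoint}, respectively {\bf adjacent}, if up to homotopy they run together to a curve with two nodes, respectively one cusp, and form a distinguished system there.

\begin{fact}\label{fact:ADE}
Let $v_1,\dots,v_n$ be a distinguished system of vanishing paths in a versal deformation of a simple plane curve singularity.

(a) Any two members are disjoint or adjacent, according to whether their roots are orthogonal or not.

(b) Let $R$ be the root lattice spanned by $v_1,\dots,v_k$. After Hurwitz moves among $v_1,\dots,v_{k-1}$, the adjacency graph of $v_1,\dots,v_k$ is the Dynkin diagram of $R$.
\end{fact}

Part (a) follows from the finiteness of the Lyashko--Looijenga map \cite{Loo74}. In (b), the product of the $k$ reflections is a Coxeter element of $R$. By \cite[VI.1.11]{Bou}, it is the product of the reflections in a simple system whose last member is the root of $v_k$. One concludes by Deligne's theorem that Hurwitz moves are transitive on the reduced reflection factorizations of a parabolic Coxeter element, see \cite[\S1]{Bes03}.

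\section{Adding one reflection}\label{s:stab}

Let $\Omega\supset L$ be an even unimodular lattice. Suppose that we have homomorphisms of profinite groups
\[
\sG(L)\xrightarrow{\ \varphi\ }\sG\xrightarrow{\ \rho\ }O(\widehat\Omega)
\]
whose composite is the natural map, and put $C=\varphi(C_0)$. For a primitive sublattice $M\supset L$, we call a closed subgroup $H\subset\sG$ {\bf full for} $M$ if
\[
H\supset \mathrm{im}\,\varphi,\qquad \rho(H)=\Gamma(M),\qquad H\cap\ker\rho=C .
\]
For example, $\mathrm{im}\,\varphi$ is full for $L$.

\begin{prop}\label{prop:stab}
Let $M=M_1\oplus\ZZ e$ be primitive in $\Omega$, where $e$ is a root with $e\cdot M_1=\ZZ$. Put $M_0=M_1\cap e^\perp$.
\begin{enumerate}
\item If $M_1$ contains a copy of $E_{10}$, then $\Gamma(M_1)$ and $s_e$ generate $\Gamma(M)$.
\item Suppose that $H_1$ is full for $M_1$ and that $M_0$ contains a copy of $E_{10}$. Let $e'\in M_1$ be a root with $e\cdot e'=1$ and $e'\cdot M_0=\ZZ$. Let $s\in\sG$ and $s'\in H_1$ be involutions lifting $s_e$ and $s_{e'}$, with $(ss')^3=1$. If $s$ commutes with a closed subgroup $H_0\subset H_1$ such that $\rho(H_0)=\Gamma(M_0)$, then $\langle H_1,s\rangle$ is full for $M$.
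\end{enumerate}
\end{prop}

\begin{proof}
Choose $x_0\in\Omega$ with $x_0\perp M_1$ and $x_0\cdot e=1$. We regard elements of $\widehat\Omega$ as functionals on $M$. We call some of them {\em independent} if these functionals are linearly independent modulo every prime.

Define a $2$-dimensional simplicial complex $\Sigma$ as follows. Its simplices are the independent sets of at most three vectors in $x_0+\widehat M$, each of square $x_0^2$, whose pairwise differences have square $-2$. The lattice $M$ contains a unimodular sublattice of rank $r$, where $r=10$ in (1) and $r=12$ in (2).

\smallskip
{\em Step 1: $\Gamma(M)$ is transitive on ordered simplices of each dimension.}
The vertices of a simplex and $\widehat M^\perp$ span a direct summand of $\widehat\Omega$, whose Gram matrix does not depend on the simplex. So Witt's theorem gives an isometry fixing $M^\perp$ and taking one simplex to another. The vectors of $\widehat M$ orthogonal to the simplex form a lattice of rank at least $r-6\geq4$ modulo each prime. It contains $\widehat U$, which allows us to correct the determinant and the spinor norm.

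\smallskip
{\em Step 2: general position.}
Let $y_1,\dots,y_k$ be independent vertices with $r-2k\geq4$. For each prime $p$, let $V_p\subset M^*/p$ be a subspace of dimension less than $r-k-2$. We claim that there is a vertex $y$, lying in no $V_p$, with $(y-y_i)^2=-2$ for all $i$.

We may work over one $\ZZ_p$ at a time. Write $y=y_1+v$ with $v\in M\otimes\ZZ_p$. The conditions consist of $v^2=-2$ and $k$ independent linear equations prescribing the numbers $y_i\cdot v$. The common kernel of the $y_i$ has the form $U\perp M''$, and the linear equations have a solution $v_0\perp U$. For every $m\in M''$ we can add to $v_0+m$ a vector of $U$ so as to achieve $v^2=-2$. Modulo $U$ and $p$, the resulting functionals $y$ fill an affine space of dimension at least $r-k-2$. So one of them avoids $V_p$.

\smallskip
{\em Step 3: $\Sigma$ has diameter at most $3$.}
Given vertices $y,y'$, Step 2 provides a neighbour of $y$ independent of $y'$, and then a common neighbour of this vertex and $y'$.

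The stabilizer of $x_0$ is $\Gamma(M_1)$, and $s_e$ reverses the edge from $x_0$ to $x_1=x_0+e$. Together with Step 1, this proves (1). More precisely, $\Gamma(M)$ is a product of boundedly many copies of $\Gamma(M_1)$ and $\{1,s_e\}$.

\smallskip
{\em Step 4: $\Sigma$ is simply connected if $r=12$.}
By Step 3, it suffices to contract a loop $y_1,\dots,y_n$ with $n\leq7$. All the following choices are possible by Step 2. Choose a vertex $o$ outside the span of the $y_i$ modulo every prime. For each $i$, choose a common neighbour $u_i$ of $o,y_i,y_{i+1}$ which is independent of them. The loop is then a product of the quadrangles $(o,u_{i-1},y_i,u_i)$.

For such a quadrangle $(o,u,y,u')$, choose a common neighbour $u''$ of $o,y$ outside the span of all four vertices. This splits it into two quadrangles, each with four independent vertices. Each of these is coned off by a common neighbour independent of its vertices.

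\smallskip
{\em Step 5: proof of (2).}
Restricting first to $M_0$ and then to $M_1$, we see that $x_0,e,e'$ are independent. So $x_0,\ x_1,\ x_1+e'$ span a triangle, which is rotated by $s_es_{e'}$. The stabilizer of the edge $\{x_0,x_1\}$ is $\Gamma(M_0)\times\langle s_e\rangle$. By \cite{Bro84} and Steps 1 and 4, the abstract group $\Gamma(M)$ has the presentation
\begin{equation}\label{eq:pres}
\Gamma(M)=\langle\,\Gamma(M_1),\,s_e\mid s_e^2,\ [s_e,\Gamma(M_0)],\ (s_es_{e'})^3\,\rangle .
\end{equation}

By Witt's theorem, an element of $\Gamma(M_1)$ takes $\widehat E_{10}\subset\widehat M_0$ to the lattice $E$ of Lemma \ref{lem:C}. The preimage of $\Gamma(L)$ in $H_1$ is $\mathrm{im}\,\varphi$, so that lemma shows that a conjugate of $H_0$ contains $C$. As $C$ is normal in $H_1$, we get $C\subset H_0$. Thus $s$ centralizes $C$.

It follows that $C$ is normal in the abstract group $H$ generated by $H_1$ and $s$. By \eqref{eq:pres}, the map $H/C\to\Gamma(M)$ is an isomorphism. Finally $H$ is compact, by the bounded generation in Step 3.
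\end{proof}

\section{The main construction}\label{s:constr}

Suppose that a complete intersection $\{F_1=F_2=0\}$ of two sextics in $\PP$ misses the singular locus of $\PP$ and has only rational double points. Then its minimal resolution is a simply connected minimal surface of general type with $K^2=p_g=1$ \cite{Cat80}. It has Euler number $23$, and $K^\perp\cong T$. Its holomorphic $2$-form $\eta$ is the residue of $dy\,du\,dz\,dw/F_1F_2$ on the affine part $x=1$, where it has no zeros.

\subsection{A family of hypersurfaces}

Write $w=z^2+y^3$, and consider the following affine spaces of polynomials in $y,z,u$:
\begin{align*}
\sP&=w^2+\langle wz,\,y^3,\,wy,\,w,\,yz,\,y^2,\,z,\,y,\,1\rangle,\\
\sF&=u^3+\sP+\langle u^2,\,uw,\,uz,\,uy,\,u\rangle,\\
\sF_1&=u^3+w^2+yz+\langle u^2,\,uw,\,u,\,z,\,y,\,1\rangle\subset\sF .
\end{align*}
Homogenize $f\in\sF$ to a sextic $F(x,y,u,z,w)$, and put
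\[
X_f=\{x^3w=z^2+y^3,\ F=0\}\subset\PP .
\]
This surface misses the singular locus of $\PP$, and its affine part is $\{f=0\}\subset\CC^3$.

At the point $p$ where $x=y=z=0$, the local equation of $X_f$ is $z^2+y^3=(\text{unit})\,x^3$. This is a trivial family of $D_4$ singularities. Let $\sF^\circ\subset \sF$ be the open set where $p$ is the only singular point. Resolving $p$, we obtain a family of surfaces $S_f$ over $\sF^\circ$.

Let $\lambda,\mu$ be the coefficients of $wz$ and $y^3$ in $f$. Away from $p$, the curve $C_f=\{x=0\}$ is the affine cubic $u^3+w^2+\lambda w=\mu$. It is smooth unless $\lambda^2+4\mu=0$, in which case it has a cusp. For $X_f$ to be singular at this cusp is one more condition, on the coefficient of $yz$, and this condition never holds on $\sF_1$.

The polynomials with a singular point in the affine part form an irreducible hypersurface, since $\sF$ is stable under adding affine linear functions. It is thus the only divisor in $\sF\setminus\sF^\circ$, and all its meridians are conjugate. We define
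\[
\pi=\pi_1(\sF^\circ)\,/\,\langle\!\langle\text{squares of meridians}\rangle\!\rangle .
\]
A nodal degeneration has a simultaneous resolution after a base change of degree $2$. Hence the monodromy and the periods of $\eta$ define a homomorphism $\pi\to\tO(T)$.

\begin{lem}\label{lem:gen}
(1) The group $\pi$ is generated by the meridians in a general line $f+\CC$. If $\lambda^2+4\mu\neq0$, then $f$ has $18$ critical points, counted with multiplicity.

(2) The group $\pi_1(\sF_1\cap\sF^\circ)$ is generated by $16$ meridians, whose vanishing cycles span a nondegenerate sublattice of $T$ of rank $16$.
\end{lem}

\begin{proof}
Forgetting the constant term maps $\sF^\circ$ and $\sF_1\cap\sF^\circ$ smoothly to affine spaces, and surjectively outside codimension $2$. By \cite[Lemma 1.5]{Nor83}, a general fibre generates the fundamental group.

In both cases the pairs $(X_{f-c},C_f)$, $c\in\CC$, are locally trivial along $C_f$. So $\CC^3$ is obtained from a smooth fibre $Y$ of $f$ by attaching $e(Y)-1$ cells of dimension $3$, one for each critical point counted with multiplicity. Now $e(Y)=23-4-e(C_f)$, which is $19$ in (1) and $17$ in (2).

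In (2), the $16$ vanishing cycles generate $H_2(Y)$. The image of $H_2(Y)$ in $H_2(S_f)$ is the orthogonal complement of the five curves at infinity. These span a nondegenerate lattice, and $b_2(S_f)=21$.
\end{proof}

\subsection{The loop}

For $(\e,d)$ in a small bidisc, we deform \eqref{eq:X} to
\[
X_{\e,d}\colon\quad z^2+y^3+x^4u+\e^9x^3w=0,\qquad w^2+u^3+x^4(y+dx^2)+\e^{45}xyz=0 .
\]
The involution extends to this family by $(x,\e)\mapsto(-x,-\e)$, and it preserves the residue forms $\eta_{\e,d}$.

\begin{prop}\label{prop:loop}
(1) The surfaces $X_{\e,d}$ have a simultaneous minimal resolution $S_{\e,d}$ to which the involution lifts.

(2) The involution $\iota$ acts trivially on $H^*(S,\ZZ)$.

(3) For $\e\neq0$, the family $S_{\e,d}$ is the pull-back of the family $S_f$ under the map
\[
f_{\e,d}=u^3+(w+\e^{-24}u)^2+yz+\e^{-72}y+\e^{-90}d\ \in\ \sF_1\cap\sF^\circ .
\]
The involution corresponds to the equality $f_{\e,d}=f_{-\e,d}$, and $\eta_f=\pm\e^{24}\eta_{\e,d}$.
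\end{prop}

\begin{proof}
(1) A singular point in the affine part of $X$ would satisfy $z=w=0$, $y^9=y$ and $9y^8=1$, which is impossible. The curve $x=0$ is smooth outside $p$ and the point $p'$ where $x=u=w=0$. So $p,p'$ are the only singular points of $X$.

Near each of them, one of the two equations eliminates a variable. After multiplying the remaining coordinates by invariant units, the family becomes
\[
z^2+y^3+x^4+(\e^3)^3x^3=0,\qquad\text{respectively}\qquad w^2+u^3+x^4+(\e^5)^9x=0 .
\]
Both are quasi-homogeneous deformations of $E_6$, where the variables have weights $6,4,3$ and the parameter $\e^3$, respectively $\e^5$, has weight $1$. The involution is the action of $-1\in\CC^*$.

The versal base of $E_6$ is the quotient of the Cartan algebra $\mathfrak h$ by the Weyl group, and $\CC^*$ acts on $\mathfrak h$ with weight $1$. So both deformations are induced by lines in $\mathfrak h$. Over $\mathfrak h$ there is a $\CC^*$-equivariant simultaneous resolution \cite{Slo80}, which proves (1). The local equations also show that, for $\e\neq0$, the only singularity of $X_{\e,d}$ is a $D_4$ at $p$.

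(2) The preimage of $\{x=0\}$ in $S$ is a tree of $13$ spheres. Each of them is preserved by $\iota$, since near $p$ and $p'$ it belongs to a connected group. So the fixed locus on this tree has Euler number $14$. In the affine part there are $9$ fixed points, given by $z=w=0$. The Lefschetz number of $\iota$ is therefore $23=e(S)$, and the claim follows.

(3) Substitute $(\e^{18}y,\e^{30}u,\e^{27}z,\e^{45}w)$ for $(y,u,z,w)$, and divide the equations by $\e^{54}$ and $\e^{90}$. On $x=1$ they become
\[
z^2+y^3+\e^{-24}u+w=0,\qquad w^2+u^3+\e^{-72}y+\e^{-90}d+yz=0 .
\]
Eliminating $w$ gives $f_{\e,d}$. Replacing $\e$ by $-\e$ changes the signs of the old coordinates $z,w$, which is the same as $x\mapsto-x$. The exponent in the last formula is $54+90-(18+30+27+45)=24$.
\end{proof}

Let $\ell$ be the closed loop described by $f_{\e,0}$ when $\e$ runs through a small half circle. By Proposition \ref{prop:loop}, its monodromy on cohomology is trivial and the periods wind $12$ times:
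\begin{equation}\label{eq:wind}
\ell\longmapsto\zeta^{\pm12}\in\tO(T).
\end{equation}

\begin{thm}\label{thm:loop}
The loop $\ell$ lies in every finite index subgroup of $\pi$.
\end{thm}

\section{Vanishing cycles}\label{s:van}

We embed $\sP$ in $\sF$ by $P\mapsto u^3+P$. The surfaces so obtained are cyclic triple covers branched along the curves $P=0$. A node of the curve gives an $A_2$ singularity of the surface, and a cusp gives a $D_4$.

A vanishing path $v$ of the curves therefore determines a lattice $A_v\cong A_2$ in $T$. It also determines a subgroup $W_v\subset\pi$, the image of the local fundamental group of $\sF^\circ$ at its end point.

If the curve has at most two nodes or one cusp, the monomials $1,y,z,u,uy,uz$ unfold the corresponding surface singularities versally. The local fundamental group is then an Artin group \cite{Bri71}, and its image in $\pi$ is the Weyl group. Thus:

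\begin{lem}\label{lem:pairs}
The group $W_v$ is the Weyl group of $A_v$. If $v,v'$ are disjoint, respectively adjacent, then $A_v\oplus A_{v'}$ has type $2A_2$, respectively $D_4$, and $\langle W_v,W_{v'}\rangle$ is its Weyl group.\qed
\end{lem}

\subsection{Nine vanishing paths}

\begin{lem}\label{lem:nine}
There are vanishing paths $\mathbf a=(a_1,\dots,a_5)$, $\mathbf b=(b_1,b_2)$ and $\mathbf c=(c_1,c_2)$ in $\sP$ with the following properties.
\begin{enumerate}
\item The nine groups $W_v$ generate $\pi$.
\item Each $b_i$ is disjoint from each $c_j$.
\item Both $(\mathbf a,\mathbf b)$ and $(\mathbf a,\mathbf c)$ are distinguished systems in a versal deformation of an $E_7$ singularity. Here $\mathbf a,\mathbf b,\mathbf c$ span $A_5,A_2,A_2$.
\item Both $(\mathbf a,b_1)$ and $(\mathbf a,c_1)$ span $D_6$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\leq\alpha\leq2$, put $\beta=2-\alpha$ and $P_\alpha=(w+\alpha z)(w-\beta z)$. Since $z^2=w-y^3$, this lies in $\sP$ and has $\lambda^2+4\mu=4$. Its critical points lie on $y=0$, at the critical points of $z^2(z+\alpha)(z-\beta)$.

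For $0<\alpha<2$ there is an $A_5$ point with critical value $0$, and there are two cusps with negative critical values $m_-,m_+$. The polynomials $P_\alpha-c$ with $\max(m_-,m_+)\leq c\leq0$ fill a triangle whose interior lies in $\sF^\circ$. We use this interior as a base point.

Along the three sides the curve has a singularity $A_5$, $A_2$, $A_2$ respectively. The two $A_2$ sides meet in the curve $P_1=-1/4$, which has two cusps. Each of them meets the $A_5$ side in one of the curves $w(w\pm2z)=0$, which have an $E_7$ singularity.

The space $\sP$ unfolds the singularities of each of these curves versally. For $A_5$ use $1,y,y^2,y^3,wy$; for $E_7$ add $z,yz$; for one or two cusps use $1,y,z,yz$.

Let $\mathbf a,\mathbf b,\mathbf c$ be distinguished systems for the three sides. The three vertices give (2) and (3). The nine paths form a distinguished system for a morsification of $P_1$, and they account for all $18$ critical points of $u^3+P_1$. So (1) follows from Lemma \ref{lem:gen}.

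For (4), let $\omega=e^{2\pi i/3}$. The symmetry $y\mapsto\omega y$ preserves the decomposition $E_7=A_5\oplus A_2$ and rotates $A_2$. So the projections of the roots of $A_2$ to $A_5^\perp$ all have the same square $-n$. Comparing determinants gives $2=6\cdot\frac34n^2$, that is, $n=2/3$. Hence $A_5$ and one such root span a root lattice of rank $6$ and determinant $4$, which is $D_6$.
\end{proof}

\subsection{Making the vanishing cycles independent}

Let $\Lambda$ be the external direct sum of the nine lattices $A_v$, with the form pulled back from $T$. Embed it primitively in an even unimodular lattice $\Omega$. Each of the nine groups $W_v$ acts on $\Omega$ as the Weyl group of the summand $A_v$. Let
\[
G\subset\pi\times O(\Omega)
\]
be the subgroup generated by the diagonal copies of these groups. It surjects onto $\pi$, and the map $\Lambda\to T$ is equivariant. From now on we regard $W_v$ as a subgroup of $G$, and $A_v$ as a sublattice of $\Lambda$.

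A Hurwitz move conjugates one $W_{v'}$ by a Coxeter element of another $W_v$. We use this rule to define $W_v\subset G$ and $A_v\subset\Lambda$ for the systems obtained by Hurwitz moves. Such moves change neither the group generated nor the direct sum of the lattices. Lemma \ref{lem:pairs} remains true in $G$, because the lattices occurring there map isomorphically to their images in $T$.

The automorphism $u\mapsto\omega u$ rotates each $A_v$. So $\Lambda$ is a $\ZZ[\omega]$-module, the $A_v$ are submodules of rank one, and the form is $-\frac23\mathrm{Re}\,h$ for a hermitian form $h$. A root has $h(r,r)=3$. For roots $r\in A_v$ and $r'\in A_{v'}$ with $v,v'$ adjacent, the determinant of $D_4$ gives $|h(r,r')|^2=3$. By integrality,
\begin{equation}\label{eq:adj}
\{r\cdot r',\ r\cdot\omega r',\ r\cdot\omega^2r'\}=\{0,1,-1\}.
\end{equation}
In particular, a tree of paths determines its lattice, with its decomposition, up to isometry.

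For a chain of $n$ paths, the hermitian determinant satisfies $d_{n+1}=3d_n-3d_{n-1}$, so $d_1,\dots,d_5=3,6,9,9,0$. A root belonging to a further path attached at the end of the chain has a projection of square $-2(1-d_{n+1}/3d_n)$. We obtain:
\[
\begin{array}{c||c|c|c|c}
n&1&2&3&4\\ \hline
\text{lattice of the chain}&A_2&D_4&E_6&E_8\\
\text{square of the projection}&-2/3&-1&-4/3&-2
\end{array}
\]

\begin{lem}\label{lem:E10}
Consider members of one system whose adjacency graph is $A_6$, $D_6$ or $E_7$. Mark a vertex $v'$, which in the case $D_6$ is to be one of the two short legs, and choose a root $r\in A_{v'}$. Put $M=\ZZ r\oplus\bigoplus_{v\neq v'}A_v$. Then $M$ contains $E_{10}$, and $\Gamma(M)$ is generated by $s_r$ and the $W_v$ with $v\neq v'$.
\end{lem}

\begin{proof}
It suffices to find ten members of a root basis of $M$ which span $E_{10}$ and whose reflections generate $O^+(E_{10})$, all reflections of the basis being available. By Fact \ref{fact:csp}(a) we then have $\Gamma(E_{10})$. By \eqref{eq:adj} and connectedness, Proposition \ref{prop:stab}(1) lets us add the remaining roots one at a time. Since $E_7\supset A_6$, only the first two cases need attention.

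Number the vertices so that $v_1,\dots,v_5$ is a chain, with $v_6$ attached to $v_5$ in the case $A_6$ and to $v_4$ in the case $D_6$. By symmetry, we may take $v'=v_j$ with $j\geq4$.

If $j=4$, then $M=E_6\oplus\ZZ r\oplus D_4$, and by the table $r$ projects to minuscule weights of $E_6$ and $D_4$. For suitable simple systems, $r$ is thus joined to the end of a long arm of $E_6$ and to an end of $D_4$. This diagram contains $T_{2,3,7}$.

If $j\geq5$, then $v_1,\dots,v_4$ give $E_8$. A root $r_5\in A_{v_5}$ has the form $\theta+\delta$, where $\theta$ is a root of $E_8$ and $\delta\perp E_8$ is isotropic. We can choose roots $r_5\in A_{v_5}$ and $r_6\in A_{v_6}$, one of them equal to $r$, with $\delta\cdot r_6=1$. For $A_6$ this is \eqref{eq:adj}. For $D_6$ it holds because $A_{v_5}$ and $A_{v_6}$ project onto the same $A_2\subset E_8$.

The reflections in $E_8$ and $r_5$ generate the affine Weyl group of $E_8$. A translation in this group makes $r_6$ orthogonal to $E_8$, and we again obtain the diagram $T_{2,3,7}$.
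\end{proof}

\section{Finite quotients -- Proof of Theorem \ref{thm:loop}}\label{s:fin}

By Fact \ref{fact:ADE}, the system $(\mathbf a,\mathbf b)$ is Hurwitz equivalent to one with graph $E_7$. The latter contains a chain of six paths, whose lattice we identify with $L\subset\Lambda$. Lemma \ref{lem:pairs} and Fact \ref{fact:E12} give a homomorphism $\tO(L)\to G$ onto the group generated by this chain. We are thus in the setting of Section \ref{s:stab}, with
\[
\sG(L)\xrightarrow{\ \varphi\ }\widehat G\xrightarrow{\ \rho\ }O(\widehat\Omega).
\]

\begin{lem}[Adding a leaf]\label{lem:leaf}
Let $v$ be adjacent to $v'$. Let $H'\subset\widehat G$ be generated by the groups of some paths disjoint from $v$, and let $M'$ be the sum of their lattices. Suppose that $M=M'\oplus A_{v'}\oplus A_v$ is primitive, and that:
\begin{enumerate}
\item[(a)] $\langle H',W_{v'}\rangle$ is full for $M'\oplus A_{v'}$;
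\item[(b)] for each root $r\in A_{v'}$ we have $r\cdot M'=\ZZ$, the lattice $M'\oplus\ZZ r$ contains $E_{10}$, and $\rho(H')$ and $s_r$ generate $\Gamma(M'\oplus\ZZ r)$.
\end{enumerate}
Then $\langle H',W_{v'},W_v\rangle$ is full for $M$.
\end{lem}

\begin{proof}
Let $e_1,e_2$ be a root basis of $A_v$. By \eqref{eq:adj}, there are roots $r_i,e_i'\in A_{v'}$ with $e_i\cdot r_i=0$ and $e_i\cdot e_i'=1$. Then $e_i'\cdot r_i=\pm1$. We apply Proposition \ref{prop:stab}(2) twice, lifting reflections to the Weyl group $\langle W_v,W_{v'}\rangle$, in which the required relations hold.

For $e=e_1$ we have $M_0=M'\oplus\ZZ r_1$, and (b) provides $H_0$.

For $e=e_2$, the orthogonal complement of $e_2$ in $A_{v'}\oplus\ZZ e_1\cong A_3$ has type $2A_1$. It is spanned by $r_2$ and a root $e_1+r$, where $r$ is a root of $A_{v'}$. Thus
\[
M_0=M'\oplus\ZZ r_2\oplus\ZZ(e_1+r),\qquad (e_1+r)\cdot M'=\ZZ .
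\]
So (b) and Proposition \ref{prop:stab}(1) provide $H_0$.
\end{proof}

\begin{prop}[Congruence subgroup property]\label{prop:full}
The group $\widehat G$ is full for $\Lambda$. In particular, $\ker\rho=\varphi(C_0)$.
\end{prop}

\begin{proof}
The chain of six generates a full subgroup. We apply Lemma \ref{lem:leaf} three times. Each time, the condition $r\cdot M'=\ZZ$ holds because $v'$ has a neighbour other than $v$.

First we add the remaining vertex of the diagram $E_7$. Condition (b) is the case $A_6$ of Lemma \ref{lem:E10}. So $(\mathbf a,\mathbf b)$ generates a full subgroup.

Next we add $v=c_1$. By Fact \ref{fact:ADE}(b), after Hurwitz moves within $\mathbf a$, the system $(\mathbf a,c_1)$ has graph $D_6$. Its subgraph $\mathbf a$ is $A_5$, so $c_1$ has exactly one neighbour $v'$ in $(\mathbf a,\mathbf b)$. To check (b), move $v'$ to the end of the system $(\mathbf a,\mathbf b)$. This conjugates $W_{v'}$ by an element of $H'$ and leaves the other members unchanged. Hurwitz moves among the other members then produce the graph $E_7$, and Lemma \ref{lem:E10} applies.

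Finally we add $v=c_2$. After Hurwitz moves within $(\mathbf a,c_1)$, the system $(\mathbf a,\mathbf c)$ has graph $E_7$, and $c_2$ is attached to a short leg $v'$ of the subgraph $D_6$. Let $N\subset\Lambda$ be the lattice of this subgraph. Given $r$, choose a root $e\in A_{c_2}$ orthogonal to $r$. By Lemma \ref{lem:E10}, the lattice $N_0=N\cap e^\perp$ contains $E_{10}$, and the group generated by $\rho(H')$ and $s_r$ contains $\Gamma(N_0)$.

It remains to add the roots of $A_{b_1}\oplus A_{b_2}$ by Proposition \ref{prop:stab}(1). Since $b_1,b_2$ are adjacent, it suffices to show that a root $r_1\in A_{b_1}$ satisfies $r_1\cdot N_0=\ZZ$. By Lemma \ref{lem:nine}(4), $b_1$ is adjacent to a member of $\mathbf a$, so some $m\in N$ has $r_1\cdot m=1$. The original lattice $A_{c_1}\subset N$ is orthogonal to $r_1$ and satisfies $e\cdot A_{c_1}=\ZZ$. Adding one of its vectors to $m$, we can therefore arrange that $m\in N_0$.
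\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loop}]
Write $\ell$ as a word in the $16$ meridians of Lemma \ref{lem:gen}(2). All meridians are conjugate in $\pi$. So each of them lifts to an element of $G$ acting on $\Omega$ as the reflection in a root of $\Lambda$ which lifts its vanishing cycle. Let $\gamma\in G$ be the same word in these lifts.

The $16$ roots span a nondegenerate lattice $\Lambda'$ which maps injectively to $T$. By \eqref{eq:wind}, $\gamma$ acts trivially on $\Lambda'$. It also fixes $\Lambda'^\perp$, so it acts trivially on $\Omega$. By Proposition \ref{prop:full}, the image of $\gamma$ in $\widehat G$ is $\varphi(c)$ for some $c\in C_0$.

The composite $\tO(L)\to G\to\pi\to\tO(T)$ is the natural map. Indeed, the two maps differ by a homomorphism to $\ZZ$, and $\tO(L)$ is generated by involutions. So the image of $c$ in $\sG(T)$ is $\zeta^{\pm12}$, which is trivial by Fact \ref{fact:csp}(c). Lemma \ref{lem:C}(1) gives $c=1$. Thus $\gamma$ is trivial in $\widehat G$, and $\ell$ is trivial in $\widehat\pi$.
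\end{proof}

\section{Level structures -- Proof of Theorems \ref{thm:main} and \ref{thm:mcg}}\label{s:level}

Simultaneous resolutions need not be projective, whereas level structures are given only on projective families. The following form of the density of Noether--Lefschetz loci bridges this gap.

\begin{lem}\label{lem:proj}
Consider a smooth proper morphism to a bidisc with coordinates $(\e,d)$, whose fibres are K\"ahler surfaces with $p_g=1$. Suppose that the line $\CC\eta_{0,d}\subset H^2$ is not constant. Then the morphism is projective over the graph of some holomorphic function $d=d(\e)$ defined near $\e=0$. If the class $\eta_{\e,d}$ is even in $\e$, then $d(\e)$ can be chosen even.
\end{lem}

\begin{proof}
At a general point $(0,d_0)$, the derivative $\partial_d\eta$ has a nonzero $(1,1)$-component. So some K\"ahler class $\kappa$ satisfies $\kappa\cdot\partial_d\eta\neq0$. For a rational class $\kappa'$ close to $\kappa$, the equation $\kappa'\cdot\eta_{\e,d}=0$ has a unique solution $d(\e)$ near $d_0$. Along its graph, $\kappa'$ has type $(1,1)$. It is K\"ahler by the openness of this condition, and hence ample.
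\end{proof}

The hypothesis on periods holds for any one-parameter family of our surfaces which acquires a node in the affine part. Indeed, $\eta$ does not vanish at the node, so the period of the vanishing cycle tends to zero without being identically zero, while $\eta$ has a nonzero limit.

\begin{prop}\label{prop:mono}
Let $\sL$ be a level structure, or a functorial local system. Its monodromy over $\sF^\circ$ factors through $\pi$, and the action of $\ell$ is conjugate to the action of $\iota$ on $\sL(S)$.
\end{prop}

\begin{proof}
By Section \ref{s:van}, $\sF$ has a member with exactly two nodes in the affine part, which are unfolded versally. Let $\e^2$ and $d$ be their smoothing parameters, and restrict $d$ to a small disc not containing $0$. There is a simultaneous resolution over the resulting bidisc, and Lemma \ref{lem:proj} applies to it. We get a projective family over a disc whose boundary is the square of a meridian. Since $\sL$ is trivial over this disc, the first claim follows.

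The surface $X_{0,d}$ acquires a node in the affine part when $y^9-y-d$ has a double root. Moreover, the class $\eta_{\e,d}$ is even in $\e$ by Proposition \ref{prop:loop}(2). So Lemma \ref{lem:proj} gives a projective family $S_{\e,d(\e)}$ over a disc, on which the involution acts. The half circle maps to a loop in $\sF^\circ$ homotopic to $\ell$.

As $\sL$ is trivial over the disc, Proposition \ref{prop:loop}(3) identifies the monodromy along this loop with the action of the involution on $\sL(S_{0,d(0)})$. Finally, the family $S_{0,d}$ is projective and carries the involution fibrewise. So this action is conjugate to that of $\iota$ on $\sL(S)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:stack}}

The properties of $S$ were established in Section \ref{s:constr}. By Theorem \ref{thm:loop}, $\ell$ acts trivially on every finite $\pi$-set. Theorem \ref{thm:main} now follows from Proposition \ref{prop:mono}.

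A finite \'etale cover of the moduli stack by an algebraic space would define a level structure with $\Aut(S)$ acting freely on the nonempty set $\sL(S)$. This is impossible.

In dimension $n$, let $Z$ be a manifold of dimension $n-2$ with ample canonical bundle. A level structure for $n$-folds gives one for surfaces, by $\sS\mapsto\sL(\sS\times Z)$. Hence $\iota\times\mathrm{id}$ acts trivially on $\sL(S\times Z)$. \qed

\subsection{Proof of Theorem \ref{thm:mcg}}

By simultaneous resolution and Proposition \ref{prop:loop}, the smooth monodromy is a homomorphism $\pi\to\pi_0\Diff(S)$ sending $\ell$ to the class of $\iota$. The preimage of a finite index subgroup has finite index, so (i) follows from Theorem \ref{thm:loop}.

The image of $\pi$ in a linear group is finitely generated, hence residually finite by Malcev's theorem. So $\ell$ acts trivially in every linear representation of $\pi$, and (ii) follows from Proposition \ref{prop:mono}. \qed

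\end{document}
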